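# A Polynomial Bound for the Ramsey Numbers of Knots and Links

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Negami proved that for every knot or link $K$ there is a least number $R(K)$ such that any $R(K)$ points in general position in $\mathbb R^3$ include the vertices of a polygonal copy of $K$. The known proofs use Ramsey's theorem, and the best bound they yield is doubly exponential in the crossing number. We show that the true growth is polynomial: $R(K)\le\alpha(K)^{40000}$, where $\alpha(K)$ is the arc index. Since $R(K)\ge \alpha(K)$, this determines $\log R(K)$ up to a constant factor for every link. The main step finds, in any point set, two sequences of polynomial length whose connecting segments cross one another with prescribed signs. The same method gives a polynomial bound for spatial graphs. It also shows that every set of $N$ points carries a polygon whose spanning surfaces need $\Omega(N^2)$ triangles, the largest possible order. The best exponent in the bound for $R(K)$ remains undetermined.

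## 1. Introduction

A classical theorem of Conway and Gordon [CG83] and Sachs [Sa83] says that every embedding of the complete graph on six vertices in $\mathbb R^3$ contains two linked cycles. Conway and Gordon also showed that with seven vertices some cycle is knotted. The knot type cannot be prescribed, however many vertices there are, because a small knot may be tied in every edge.

Negami [Ne91] discovered that it can be prescribed when the edges are straight. A finite set in $\mathbb R^3$ is in *general position* if no four of its points are coplanar. It *spans* a link $K$ if some union of segments joining its points is ambient isotopic to $K$. Negami's theorem states that every sufficiently large set in general position spans $K$. The least size that suffices is the *Ramsey number* $R(K)$.

How fast does $R(K)$ grow with the complexity of $K$? The known lower bounds are linear, while the upper bounds are iterated exponentials; see the survey [RA05]. Ramírez Alfonsín [RA08] obtained an explicit bound by first passing to the vertices of a cyclic polytope. Suk [Su14] showed that any sequence of $2^{2^{O(n)}}$ points in general position has a subsequence of length $n$ in which all quadruples have the same orientation. With his estimate, this approach gives a bound for $R(K)$ that is doubly exponential in the crossing number. We know of no better published bound. The double exponential in Suk's estimate is necessary, by a construction of Eliáš and Matoušek [EM13].

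It is convenient to measure complexity by the arc index [Cr95]. An *arc presentation* places a link in finitely many half-planes, called *pages*, bounded by a common axis, with a single arc in each page. The *arc index* $\alpha(K)$ is the least number of pages needed. A presentation of a link with $\alpha$ pages meets the axis in $\alpha$ points. Our main result is the following.

**Theorem 1.1.** *Every link $K$ satisfies*
$$R(K)\le \alpha(K)^{40000}.$$

Bae and Park [BP00] proved that $\alpha(K)\le c(K)+2$ for non-split links, where $c(K)$ is the crossing number. So for these links $R(K)$ is polynomial in $c(K)$. A polygon with $s$ edges has a diagram with at most $s(s-3)/2$ crossings. Hence the stick number $s(K)$ of a knot satisfies
$$s(K)\le R(K)\le s(K)^{80000}.$$
Thus arbitrary points in general position are only polynomially worse for building a knot than the best possible points.

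Our construction resembles one of Hass and Lagarias [HL02]. They obtained polygons of quadratic complexity from families of parallel strands whose crossings reinforce one another in sign, and they regarded the problem as one of affine geometry. We show that a configuration with such control of signs occurs inside every point set. It is much cheaper to find than a cyclic polytope, because only the orientations that govern crossings have to be prescribed.

For $x\in\mathbb R^3$ write $\hat x=(1,x)\in\mathbb R^4$, and put
$$[w,x,y,z]=\det(\hat w,\hat x,\hat y,\hat z).$$
Call two sequences $a_1,\dots,a_m$ and $b_1,\dots,b_m$ *coherent* if
$$[a_i,a_j,b_k,b_l]>0\qquad\text{whenever } i<j \text{ and } k<l. \tag{1.1}$$
The sign of a crossing between the directed segments $a_ib_k$ and $a_jb_l$, in any projection, then depends only on the order of the indices.

**Theorem 1.2.** *Let $m\ge2$. Let $A$ and $B$ be disjoint finite sets, each with at least $m^{38700}$ points, whose union is in general position in $\mathbb R^3$. Then there are coherent sequences $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\in B$.*

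In §2 we prove this theorem and deduce Theorem 1.1. In §3 we give two lower bounds. The first shows that the arc index is the right parameter. It is a simple consequence of the usual description of arc presentations by chords, and we do not claim it as new.

**Theorem 1.3.** *Every link $K$ satisfies $R(K)\ge\alpha(K)$.*

The second concerns spanning surfaces. Hass and Lagarias showed that a polygon with $N$ edges bounds an embedded oriented surface with at most $7N^2$ triangles, and that some polygons need a quadratic number. Their writhe inequality, combined with our construction, shows that such polygons cannot be avoided.

**Theorem 1.4.** *There is a constant $c_0>0$ with the following property. For large $N$, every set of $N$ points in general position spans a closed polygon $P$ such that any embedded oriented triangulated PL surface bounded by a subdivision of $P$ has at least $c_0N^2$ triangles.*

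Negami's theorem also holds for spatial graphs, and $R(G)$ is defined for them in the same way. In §4 we obtain the corresponding bound.

**Theorem 1.5.** *Let $G$ be a spatial graph with $e\ge1$ edges and no isolated vertices that has a diagram with $c$ crossings. Then*
$$R(G)\le(2c+4e)^{40000}.$$

We have not tried to optimize the exponent, which is surely far too large. In particular we do not know whether $R(K)$ is bounded by a linear function of $\alpha(K)$.

Several ingredients come from earlier work. Miyauchi [Mi94] proved a bipartite form of Negami's theorem, of which our argument gives a polynomial version. Partition trees originate in range searching [YY85]. Alon, Pach, Pinchasi, Radoičić and Sharir [APPRS05] used the Yao–Yao theorem to find large homogeneous pairs of sets and polynomial cliques in semi-algebraic graphs. Lemma 2.3 and the recursion in Lemma 2.2 adapt their arguments. Related results are the mutually avoiding sets of Aronov et al. [A+94] and the same-type lemma of Bárány and Valtr [BV98]. The new ingredient is a probability measure on pairs of points that gives equal weight to every level of a partition tree. It allows both sequences in (1.1) to be chosen at once.

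## 2. Upper Bound

We use the theorem of Yao and Yao [YY85], in the form proved by Lehec [Le09]. An *open simplicial cone* in $\mathbb R^d$ is a set $\{z+\sum t_id_i: t_i>0\}$, where $d_1,\dots,d_d$ is a basis.

**Yao–Yao Theorem.** *Let $\mu$ be a Borel probability measure on $\mathbb R^d$ that vanishes on every affine hyperplane. Then there are $2^d$ pairwise disjoint open simplicial cones, each of measure $2^{-d}$, such that every affine hyperplane misses at least one of them.*

We first prove a version of Theorem 1.2 for measures. Fix an open cube $Q\subset\mathbb R^3$, and set
$$r=8^{100}=2^{300},\qquad \eta=(7/8)^{100}<1.6\times10^{-6}.$$
An affine function *cuts* a set if it takes both positive and negative values there. If an affine function does not cut an open set, then it is either identically zero or nowhere zero on that set.

**Lemma 2.1.** *Let $\mu$ be an absolutely continuous probability measure on $Q$. There are $r$ pairwise disjoint open convex polytopes in $Q$, each of measure $1/r$ and with at most $608$ vertices, such that no affine function cuts more than $\eta r$ of them.*

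**Proof:** Apply the Yao–Yao theorem to $\mu$, then to its normalized restriction to each of the eight cones, and continue for $100$ rounds. Intersect the $100$ cones along each branch with $Q$. This gives $r$ disjoint open polytopes of measure $1/r$. Each has at most $306$ facets, and hence at most $2\cdot306-4=608$ vertices.

If an affine function cuts one of these polytopes, its zero plane meets every cone along that branch. At each branching the plane meets at most seven cones. So at most $7^{100}=\eta r$ polytopes are cut. $\square$

Given such a measure $\mu$ and an integer $h\ge1$, we build a tree of depth $h$ whose nodes are open convex sets. The root is $Q$. For a node $V$, let $\mu_V$ be the normalized restriction of $\mu$ to $V$. If $V$ has depth less than $h$, apply Lemma 2.1 to $\mu_V$. The children of $V$ are the sets $V\cap P$, where $P$ runs over the resulting polytopes, and we call $P$ the *envelope* of $V\cap P$. The $r^j$ nodes of depth $j$ are disjoint, and each has measure $r^{-j}$. The nodes of depth $h$ are the *leaves*.

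The tree defines a probability measure $\nu$ on the six-dimensional space $E=\bigwedge^2\mathbb R^4$. Choose $j$ uniformly from $\{0,\dots,h-1\}$, choose a node $V$ of depth $j$ uniformly, and choose $p,q$ independently with law $\mu_V$. Then $\nu$ is the law of $\hat p\wedge\hat q$.

Exchanging $p$ and $q$ shows that $\nu$ is symmetric under $u\mapsto-u$. The vectors $\hat p\wedge\hat q$ span $E$, so a nonzero linear form on $E$ gives a nonzero polynomial in $(p,q)$. Therefore $\nu$ vanishes on every linear hyperplane.

The next lemma converts positive $\nu$-measure into a long sequence. The tree is built before the cone $S$ is chosen, and this is essential later.

**Lemma 2.2.** *Let $S\subset E$ be defined by six strict homogeneous linear inequalities, and suppose that $\nu(S)\ge1/64$. Then there are distinct leaves $X_1,\dots,X_m$, with $m\ge2^{h/128}$, such that*
$$\hat x\wedge\hat y\in S\qquad\text{for all } x\in X_i,\ y\in X_j,\ i<j. \tag{2.1}$$

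**Proof:** Let $V$ be a node that is not a leaf. Call an ordered pair $(W,W')$ of its children *good* if $\hat x\wedge\hat y\in S$ for all $x\in W$ and $y\in W'$. Since $0\notin S$, a good pair has $W\ne W'$. Let $g(V)$ be the proportion of good pairs among all $r^2$ ordered pairs. Let $\sigma(V)$ be the probability that $\hat p\wedge\hat q\in S$, for $p,q$ independent with law $\mu_V$. We claim that
$$g(V)\ge \sigma(V)-\tfrac1{128}. \tag{2.2}$$

Let $P$ and $P'$ be the envelopes of the children containing $p$ and $q$. Each is uniformly distributed, and $(p,P)$ is independent of $(q,P')$. Take one of the six linear forms that are positive on $S$, and write $\omega(x,y)$ for its value at $\hat x\wedge\hat y$. This function is affine in each variable. Consider the following two events.

1. The function $\omega(\cdot,q)$ cuts $P$.
2. For some vertex $z$ of $P$, the function $\omega(z,\cdot)$ cuts $P'$.

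Conditioning on $q$ shows that the first has probability at most $\eta$. Conditioning on $P$ shows that the second has probability at most $608\eta$.

Suppose that neither occurs and that $\omega(p,q)>0$. Then $\omega(z,q)\ge0$ for every vertex $z$ of $P$. The function $\omega(z,\cdot)$ does not cut the open set $P'$, which contains $q$, so it is nonnegative on $P'$. By convexity, $\omega\ge0$ on $P\times P'$. Now $\omega(p,\cdot)$ is nonnegative on $P'$ and positive at $q$, so it is positive throughout $P'$. For each $y\in P'$, the function $\omega(\cdot,y)$ is nonnegative on $P$ and positive at $p$, so it is positive throughout $P$. Thus $\omega>0$ on $P\times P'$.

Applying this to all six forms gives $g(V)\ge \sigma(V)-6\cdot609\,\eta$. Since $6\cdot609\,\eta<1/128$, the claim follows.

Let $2^{f(V)}$ be the greatest length of a sequence of distinct leaves contained in $V$ that satisfies (2.1). Then $f=0$ on leaves, and $f(V)\ge f(W)$ for each child $W$. If $(W,W')$ is good, sequences in $W$ and $W'$ can be concatenated, so
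$$2^{f(V)}\ge2^{f(W)}+2^{f(W')}\ge 2^{\,1+(f(W)+f(W'))/2}.$$
Averaging over all ordered pairs of children, good or not, gives
$$f(V)\ge g(V)+\frac1r\sum_{W}f(W),$$
where $W$ runs over the children of $V$. We iterate this from the root and use (2.2) and the definition of $\nu$:
$$f(Q)\ \ge\ \sum_{j=0}^{h-1}r^{-j}\sum_{\operatorname{depth}V=j}g(V)\ \ge\ h\Bigl(\nu(S)-\frac1{128}\Bigr)\ \ge\ \frac h{128}.\qquad\square$$

The wedge product defines a nondegenerate pairing $\langle u,v\rangle=u\wedge v\in\bigwedge^4\mathbb R^4=\mathbb R$ on $E$, and
$$[a,a',b,b']=\langle\hat a\wedge\hat a',\,\hat b\wedge\hat b'\rangle. \tag{2.3}$$

**Lemma 2.3.** *Let $\nu,\nu'$ be symmetric Borel probability measures on $E$ that vanish on linear hyperplanes. There are cones $S,S'\subset E$, each defined by six strict homogeneous linear inequalities, such that $\nu(S)\ge1/64$, $\nu'(S')\ge1/64$, and $\langle u,v\rangle>0$ for all $u\in S$ and $v\in S'$.*

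**Proof:** Choose a nonzero linear form $\lambda$ on $E$, and push $\nu$ forward to the five-dimensional affine space $H=\{\lambda=1\}$ by $u\mapsto u/\lambda(u)$. The resulting measure vanishes on affine hyperplanes of $H$. Let $C_1,\dots,C_{32}$ be its Yao–Yao cones.

Put $S_j=\{tu:t>0,\ u\in C_j\}$. This is the set of positive combinations of a basis $e_{j1},\dots,e_{j6}$ of $E$, consisting of the apex of $C_j$ and its five edge directions. So $S_j$ is defined by six strict linear inequalities. We have $\nu(S_j\cup-S_j)=1/32$, and hence $\nu(S_j)=1/64$ by symmetry. Define
$$S_j'=\{v:\langle e_{ji},v\rangle>0\ \text{ for } 1\le i\le6\}.$$

For $v\ne0$, the affine function $\langle\cdot,v\rangle$ on $H$ is not identically zero, so it has constant sign on some $C_j$. The six numbers $\langle e_{ji},v\rangle$ are then all nonnegative or all nonpositive. For $\nu'$-almost every $v$, none of them is zero. Thus the $64$ sets $\pm S_j'$ cover $E$ up to a $\nu'$-null set. By symmetry, $\nu'(S_j')\ge1/64$ for some $j$. Take $S=S_j$ and $S'=S_j'$. $\square$

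**Lemma 2.4.** *Let $\mu,\mu'$ be absolutely continuous probability measures on $Q$, and let $m\ge2$. There are pairwise disjoint open convex sets $X_1,\dots,X_m$, and pairwise disjoint open convex sets $Y_1,\dots,Y_m$, such that*
$$\mu(X_i)\ge m^{-38700},\qquad \mu'(Y_k)\ge m^{-38700},$$
*and every choice of points $x_i\in X_i$, $y_k\in Y_k$ gives coherent sequences.*

**Proof:** Set $h=\lceil128\log_2m\rceil$. Build trees of depth $h$ for $\mu$ and $\mu'$, with associated measures $\nu$ and $\nu'$. Choose $S,S'$ by Lemma 2.3. Apply Lemma 2.2 to $S$ in the first tree and to $S'$ in the second, and keep the first $m$ leaves of each sequence. Coherence follows from (2.1) and (2.3). Each leaf has measure
$$2^{-300h}\ge2^{-300}m^{-38400}\ge m^{-38700}.\qquad\square$$

**Proof of Theorem 1.2:** Surround the points of $A\cup B$ by disjoint open balls of equal radius. By general position, we can make the balls so small that moving any four distinct points within their balls never changes the sign of their determinant. Let $\mu$ and $\mu'$ be the uniform probability measures on the balls around $A$ and around $B$. Apply Lemma 2.4 in a cube containing all the balls.

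Each ball around a point of $A$ has $\mu$-measure $1/|A|$. Any $t$ of the sets $X_i$ have total measure at least $t/|A|$, so together they meet at least $t$ of these balls. By Hall's marriage theorem there are distinct $a_1,\dots,a_m\in A$ such that the ball around $a_i$ contains a point $x_i\in X_i$. Choose $b_k\in B$ and $y_k\in Y_k$ in the same way. The sequences $(x_i)$ and $(y_k)$ are coherent. By the choice of the balls, so are $(a_i)$ and $(b_k)$. $\square$

It remains to show that coherence determines the topology. For coherent sequences of length $m\ge2$, let $\Gamma$ be the union of the $m^2$ segments $a_ib_k$. This is an embedded complete bipartite graph, because the endpoints of any two of its edges lie in an affinely independent quadruple.

**Lemma 2.5.** *Every arc presentation with at most $m$ pages that meets the axis in at most $m$ points is ambient isotopic to a subgraph of $\Gamma$.*

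**Proof:** Let $\gamma,\delta:[1,m]\to\mathbb R^3$ be the polygonal paths with $\gamma(i)=a_i$ and $\delta(k)=b_k$, affine between consecutive integers. For $s<s'$, we claim that $\hat\gamma(s)\wedge\hat\gamma(s')$ is a nonnegative combination of the vectors $\hat a_i\wedge\hat a_j$ with $i<j$, in which some coefficient is positive.

If $s$ and $s'$ lie in the same interval $[i,i+1]$, the product is $(s'-s)\,\hat a_i\wedge\hat a_{i+1}$. Otherwise, expanding it gives a convex combination of terms $\hat a_i\wedge\hat a_j$ with $i\le j$. All the weight could fall on a term with $i=j$ only if $s=s'$. This proves the claim. The same holds for $\delta$, so (1.1) and (2.3) give
$$[\gamma(s),\gamma(s'),\delta(t),\delta(t')]>0\qquad(s<s',\ t<t').$$

We may therefore slide the vertices along the two paths, keeping their order, without losing coherence. Move the parameter of the $i$-th vertex on each path linearly from $i$ to $1+(i-1)/(m-1)$. The graph stays embedded, so its ambient isotopy class is unchanged. At the end, the points $a_i$ lie in order on one line and the points $b_k$ lie in order on a line $\ell$ skew to it.

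Let $H_i$ be the half-plane bounded by $\ell$ that contains $a_i$. These half-planes are distinct and occur in order around $\ell$. Move the given arc presentation by an isotopy so that its axis is $\ell$, its points on the axis are among the $b_k$, and its pages are among the $H_i$. We assign the pages in increasing or decreasing order of $i$, as the orientation requires, so no reflection is involved. An arc in $H_i$ joining $b_k$ to $b_l$ is isotopic within that page, with its ends fixed, to the path $b_ka_ib_l$. These paths form the required subgraph. $\square$

**Proof of Theorem 1.1:** Put $m=\alpha(K)$, so that $m\ge2$. A set of $m^{40000}$ points in general position contains two disjoint subsets of size $m^{38700}$. Theorem 1.2 gives coherent sequences of length $m$ in these subsets. By Lemma 2.5, the segments between them contain a copy of $K$. $\square$

## 3. Lower Bound Constructions

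We first construct a point set that spans only links of small arc index. The passage between chords and arc presentations is standard; see [Cr95] and [HO11].

**Proof of Theorem 1.3:** Choose points $q_1,\dots,q_N$ on a circle in the horizontal plane, with no three chords passing through a common interior point. Lift $q_i$ to a point $p_i$, choosing the heights in succession. If each height is large enough compared with the earlier ones, then no four of the $p_i$ are coplanar. We can also ensure that whenever two segments cross in projection, the one containing the vertex of largest index passes above the other.

Suppose that these points span $K$, using $n\le N$ vertices and hence $n$ edges. List the edges by increasing index of their higher endpoint, breaking ties arbitrarily. Tied edges share an endpoint and do not cross. So each edge passes over every earlier edge that it crosses.

Place the projection of the $t$-th edge horizontally at height $t$. Over each $q_i$ that is used, join the two incident chords by a vertical segment. The resulting link has the same diagram, so it has type $K$.

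Each chord is now the only part of the link in the interior of its horizontal disk. We can therefore replace it by the two radii to its endpo-ints. This puts the link in the $n$ vertical half-planes that run from the central axis through the points $q_i$, with one arc in each. Hence $\alpha(K)\le n\le N$. Taking $N=R(K)$ proves the theorem. $\square$

**Remark.** Non-split alternating links have $\alpha(K)=c(K)+2$, by [MB98] and [BP00]. For them Theorems 1.1 and 1.3 give
$$c(K)+2\le R(K)\le(c(K)+2)^{40000}.$$

The second construction uses the following inequality of Hass and Lagarias [HL02, Lemma 3.2]. If a closed polygon has an orthogonal projection with writhe $w$, then every embedded oriented triangulated PL surface bounded by a subdivision of it has at least $|w|$ triangles.

**Proof of Theorem 1.4:** Take disjoint subsets $A,B$ of size $\lfloor N/2\rfloor$. Form balls and measures as in the proof of Theorem 1.2, and apply Lemma 2.4 with $m=4$. Put $n=\lfloor4^{-38700}|A|\rfloor$.

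Apply Hall's theorem to $n$ copies of each $X_i$. This gives disjoint sets $A_1,\dots,A_4\subset A$ of size $n$, such that the ball around each point of $A_i$ meets $X_i$. Choose $B_1,\dots,B_4$ in the same way.

Fix base points $x_i\in X_i$ and $y_k\in Y_k$. The Hopf link has an arc presentation with four pages. By Lemma 2.5, the bipartite graph on the base points contains two disjoint quadrilaterals with linking number $\pm1$. Let $P_1$ and $P_2$ be polygons that run $n$ times around these quadrilaterals, using a new point of $A_i$ at each visit to $x_i$ and a new point of $B_k$ at each visit to $y_k$.

Move each vertex within its ball into the corresponding set $X_i$ or $Y_k$, and then within that convex set to the base point. Throughout this homotopy, the endpoints of an edge of $P_1$ and an edge of $P_2$ have nonzero determinant. The polygons therefore remain disjoint from each other, and
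$$\operatorname{lk}(P_1,P_2)=\pm n^2.$$

In a generic projection, the writhe of $P_1\cup P_2$ is $w(P_1)+w(P_2)+2\operatorname{lk}(P_1,P_2)$. Reversing $P_2$ changes the sign of the last term only. We can thus orient the polygons so that the writhe has absolute value at least $2n^2$.

Choose directed edges $pp'$ of $P_1$ and $qq'$ of $P_2$, and replace them by $pq'$ and $qp'$. This gives a single polygon $P$ with $8n$ edges. Each of the four edges removed or added takes part in fewer than $8n$ crossings, so $|w(P)|\ge2n^2-32n$. Since $n$ grows linearly with $N$, the writhe inequality completes the proof. $\square$

## 4. Spatial Graphs

A *spatial graph* is a finite graph with a PL embedding in $\mathbb R^3$. Arc presentations are defined as for links, with the additional requirement that every vertex lie on the axis. Lee, No and Oh [LNO19] proved that a spatial graph with $e$ edges and crossing number $c$ has an arc presentation with at most $c+e+b$ pages. Here $b$ counts certain pieces of the graph, its bouquet cut-components, and satisfies $b\le e$.

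**Proof of Theorem 1.5:** Take an arc presentation of $G$ with at most $c+2e$ pages. Since $G$ has no isolated vertices, each of its points on the axis is an endpoint of an arc. So there are at most $m=2c+4e$ such points.

Any $m^{40000}$ points in general position contain coherent sequences of length $m$, by Theorem 1.2. The proof of Lemma 2.5 places no restriction on how many arcs meet at a point of the axis. It therefore gives a subgraph of $\Gamma$ that is ambient isotopic to a subdivision of $G$. $\square$

We close with two remarks. First, the sets $A$ and $B$ in Theorem 1.2 are arbitrary, and only segments from $A$ to $B$ are used. The bounds of Theorems 1.1 and 1.5 therefore also hold for straight-line embeddings of complete bipartite graphs, with the stated number of vertices in each class.

Second, Lemma 2.4 gives a bound for random polygons that is independent of the distribution. Let $K$ be a knot of arc index $\alpha$. Choose $2\alpha$ independent points from any absolutely continuous probability measure with bounded support, and join them in cyclic order. Apply Lemma 2.4 with $\mu=\mu'$ and $m=\alpha$. By Lemma 2.5, the polygon has type $K$ whenever its vertices fall in the sets $X_i$ and $Y_k$ in one specified order. So it has type $K$ with probability at least $\alpha^{-77400\,\alpha}$.

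## References

[APPRS05] N. Alon, J. Pach, R. Pinchasi, R. Radoičić and M. Sharir, Crossing patterns of semi-algebraic sets, *J. Combin. Theory Ser. A* **111** (2005), 310–326.

[A+94] B. Aronov, P. Erdős, W. Goddard, D. J. Kleitman, M. Klugerman, J. Pach and L. J. Schulman, Crossing families, *Combinatorica* **14** (1994), 127–134.

[BP00] Y. Bae and C.-Y. Park, An upper bound of arc index of links, *Math. Proc. Cambridge Philos. Soc.* **129** (2000), 491–500.

[BV98] I. Bárány and P. Valtr, A positive fraction Erdős–Szekeres theorem, *Discrete Comput. Geom.* **19** (1998), 335–342.

[CG83] J. H. Conway and C. McA. Gordon, Knots and links in spatial graphs, *J. Graph Theory* **7** (1983), 445–453.

[Cr95] P. R. Cromwell, Embedding knots and links in an open book I: Basic properties, *Topology Appl.* **64** (1995), 37–58.

[EM13] M. Eliáš and J. Matoušek, Higher-order Erdős–Szekeres theorems, *Adv. Math.* **244** (2013), 1–15.

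[HL02] J. Hass and J. C. Lagarias, Affine isoperimetric inequalities for piecewise linear surfaces, arXiv preprint, February 2002.

[HO11] Y. Huh and S. Oh, An upper bound on stick number of knots, *J. Knot Theory Ramifications* **20** (2011), 741–747.

[LNO19] M. Lee, S. No and S. Oh, Arc index of spatial graphs, *J. Graph Theory* **90** (2019), 406–415.

[Le09] J. Lehec, On the Yao–Yao partition theorem, *Arch. Math.* **92** (2009), 366–376.

[Mi94] M. S. Miyauchi, Topological Ramsey theorem for complete bipartite graphs, *J. Combin. Theory Ser. B* **62** (1994), 164–179.

[MB98] H. R. Morton and E. Beltrami, Arc index and the Kauffman polynomial, *Math. Proc. Cambridge Philos. Soc.* **123** (1998), 41–48.

[Ne91] S. Negami, Ramsey theorems for knots, links and spatial graphs, *Trans. Amer. Math. Soc.* **324** (1991), 527–541.

[RA05] J. L. Ramírez Alfonsín, Knots and links in spatial graphs: a survey, *Discrete Math.* **302** (2005), 225–242.

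[RA08] J. L. Ramírez Alfonsín, Spatial graphs, knots and the cyclic polytope, *Beiträge Algebra Geom.* **49** (2008), 301–314.

[Sa83] H. Sachs, On a spatial analogue of Kuratowski's theorem on planar graphs: an open problem, in *Graph Theory (Łagów, 1981)*, Lecture Notes in Math. 1018, Springer, 1983, 230–241.

[Su14] A. Suk, A note on order-type homogeneous point sets, *Mathematika* **60** (2014), 37–42.

[YY85] A. C. Yao and F. F. Yao, A general approach to $d$-dimensional geometric queries, in *Proc. 17th ACM Symposium on Theory of Computing*, 1985, 163–168.
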